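\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Minimal Composite Higgs from\\ Gauge Fields and Fermions Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Avant propos}

The minimal composite Higgs model \cite{ACP} needs a strong sector that breaks $SO(5)$ to $SO(4)$. In his lectures on physics beyond the Standard Model \cite{Gripaios}, Gripaios shows that the gauge contribution to its Higgs potential depends on two coefficients, $A$ and $B$, rather than the single one usually quoted. He leaves both undetermined. He also puts at the top of his list of difficulties the lack of any explicit gauge theory of fermions with this pattern of symmetry breaking.

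The existing constructions all use further ingredients. That of \cite{CPS} is supersymmetric, so it has elementary scalars. That of \cite{GPR} rests on four-fermion interactions, which are in turn derived from a model with scalars. In \cite{Setford}, a larger coset is made to mimic $SO(5)/SO(4)$ by a coupling that comes from a non-renormalizable operator. The purely fermionic theories classified in \cite{FK} give larger cosets, and the obstacles to the minimal one are discussed in \cite{BGR,Setford}.

My aim here is to supply the missing theory and to compute its potential. The results are as follows.
\begin{enumerate}[(i)]
\item Take a $Spin(10)\times SU(2)$ gauge theory with one Weyl fermion in the $(10,2)$ and six in the $(10,1)$. Give five of the six a common mass, and the sixth a smaller one. The theory is renormalizable and anomaly free, both couplings are asymptotically free, and the continuous global symmetry is exactly $SO(5)$. If the $SU(2)$ coupling is weak and the masses lie below a critical value, then $SO(5)$ breaks spontaneously to $SO(4)$. The only massless particles are the four Goldstone bosons.
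\item The vacuum can be found in closed form for any number of flavours and any masses. This also yields the cosets $SO(n)/SO(n-1)$ and $SO(n)/(SO(2)\times SO(n-2))$.
\item The coefficients $A$ and $B$ follow, with their signs, from a single positive constant of the strong sector. The theory in (i) has $A=B$. A second theory, with the same coset and one more gauge factor, has $A=-B$ at leading order. So each of the two invariants of \cite{Gripaios} has a microscopic realization.
\end{enumerate}

The derivation uses chiral perturbation theory and one dynamical assumption: a $Spin(N)$ gauge theory with few massless vector flavours breaks its chiral symmetry in the usual way. The same kind of assumption underlies all the models of \cite{FK}.

The mechanism is vacuum alignment \cite{Peskin,Preskill}, with a weak gauge interaction competing against fermion masses. Dimopoulos and Preskill \cite{DP} showed that such a competition can produce massless Goldstone bosons with massive constituents, and that idea is theirs. Weak gauging has also been used to reshape cosets in little Higgs models \cite{Thaler,BC}. What is new, to my knowledge, is a theory in which the exact symmetry and its breaking are those of the minimal model, together with its solution.

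\section{Notation and conventions}

All fermions are left-handed Weyl fermions. A \emph{gauge-fermion theory} is a four-dimensional gauge theory whose lagrangian contains only kinetic terms for gauge fields and fermions, $\theta$-terms, and fermion masses. Symplectic groups are labelled so that $Sp(2)\simeq SU(2)$ and $Sp(4)\simeq Spin(5)$. The electroweak couplings are $g$ and $g'$, and they are switched off until \S\ref{sec:higgs}. The Pauli matrices are $\sigma^{1,2,3}$, and $\|M\|^2\equiv\Tr M^\dagger M$.

We shall need Takagi's factorization \cite{HJ}. Any complex symmetric matrix can be written as $\sum_k s_k u_k u_k^T$, where the $u_k$ form an orthonormal basis and the $s_k\geq 0$ are the singular values.

\section{The model}

It helps to begin with the reason for expecting failure. Without masses, the continuous flavour symmetry of a gauge-fermion theory is a product of $SU(n)$s and $U(1)$s, so $SO(5)$ is never a factor. Masses can reduce $SU(5)$ to $SO(5)$. But if every fermion is massive and the $\theta$-angles vanish, the Vafa--Witten theorem \cite{VW} says that the symmetry preserved by the masses is not spontaneously broken.

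We therefore give masses to the fermions that carry the $SO(5)$, and add one more fermion for which a mass is impossible.

\subsection{The gauge sector}

The gauge group is $Spin(N)\times SU(2)_K$, and the fermions are listed in Table~\ref{tab:reps}. The \emph{minimal model} has $N=10$ and $p=6$, but we keep $N$ and $p\geq3$ general for now.

\begin{table}[ht]
\centering
\begin{tabular}{c c c c}
\hline\hline
Field & $Spin(N)$ & $SU(2)_K$ & Mass\\
\hline
$\chi$ & $N$ & 2 & forbidden\\
$\psi_j,\ j=1,\dots,p$ & $N$ & 1 & $m_j$\\
\hline
\end{tabular}
\caption{The fermions and their gauge representations.\label{tab:reps}}
\end{table}

No mass can be written for $\chi$. A Lorentz-invariant bilinear $\chi\chi$ is symmetric in its gauge indices, whereas the only singlet in $(N,2)\otimes(N,2)$ is antisymmetric. The Vafa--Witten theorem thus does not apply.

All the representations are real or pseudo-real, so there are no perturbative gauge anomalies. There are $N$ doublets of $SU(2)_K$, so we take $N$ even to avoid the global anomaly \cite{WittenSU2}. The one-loop beta function coefficients are
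\begin{gather}
b_N=\tfrac{11}{3}(N-2)-\tfrac23(p+2),\qquad b_K=\tfrac13(22-N).
\end{gather}
In the minimal model these are $24$ and $4$, so both couplings are asymptotically free. We choose the $SU(2)_K$ coupling, $g_K$, to be small at the scale $\Lambda$ where $Spin(N)$ becomes strong.

\subsection{The flavour sector}

In a suitable basis, the most general mass term is
\begin{gather}
\mathcal L\supset-\tfrac12\sum_{j=1}^p m_j\psi_j\psi_j+\mathrm{h.c.},\qquad 0< m_1\leq m_2\leq\dots\leq m_p,
\end{gather}
where we exclude vanishing masses and take all $m_j\ll\Lambda$. Each set of $n$ equal masses preserves an $O(n)$. Its reflections are not anomalous, because a vector fermion has an even number of zero modes in any $Spin(N)$ instanton background.

The rephasing of $\chi$ is anomalous, so it is not a symmetry. We use it to remove the $Spin(N)$ $\theta$-angle. The $SU(2)_K$ angle that remains enters only through effects of order $e^{-8\pi^2/g_K^2}$.

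In the minimal model we take
\begin{gather}\label{eq:masses}
m_1<m_2=m_3=m_4=m_5=m_6 .
\end{gather}
The flavour group is then $O(1)\times O(5)$, and the continuous global symmetry is exactly $SO(5)$.

\subsection{The strong sector}\label{sec:assume}

For $g_K=m_j=0$ we have a $Spin(N)$ theory with $p+2$ massless vector flavours. Our assumption is that it forms a bilinear condensate which breaks
\begin{gather}\label{eq:assume}
SU(p+2)\to SO(p+2),
\end{gather}
and that the resulting Goldstone bosons are its only massless states.

This is the standard pattern for a real representation \cite{Peskin,Preskill,Kosower}. It has been derived for $p+2\leq N-2$ in the supersymmetric theory deformed by anomaly mediation \cite{CGMT}. The minimal model has 8 flavours, and asymptotic freedom is lost at 44. The ratio, $2/11$, is the same as in three-flavour QCD.

\section{Below the strong scale -- Effective field theory}

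The orientation of the condensate is a symmetric unitary matrix $\Sigma$ with $\det\Sigma=1$, which transforms as $\Sigma\to U\Sigma U^T$. In the basis $(\chi,\psi)$ we write
\begin{gather}
\Sigma=\begin{pmatrix}X&Y\\Y^T&Z\end{pmatrix},
\end{gather}
where $X$ is $2\times2$ and $Z$ is $p\times p$. The $SU(2)_K$ generators, $T^a$, equal $\sigma^a/2$ in the upper block and vanish elsewhere.

We expand in a parameter $\delta\sim g_K^2/16\pi^2\sim m_j/\Lambda$. At leading order the lagrangian for $\Sigma$ is $\frac{f^2}{4}\Tr D_\mu\Sigma^\dagger D^\mu\Sigma-V$, with
\begin{gather}\label{eq:V0}
V=Cg_K^2\sum_a\|T^a\Sigma+\Sigma T^{aT}\|^2-2\rho\,\re\Tr(mZ).
\end{gather}
Here $\rho>0$ measures the condensate. There is only one gauge term. Indeed, the adjoint of $SU(p+2)$ contains two real irreps of $SO(p+2)$, and one combination of the two invariants is a constant. This is an instance of the counting rule in \cite{Gripaios}.

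Everything hinges on the sign of $C$, and this is known. Up to a positive factor,
\begin{gather}
C\propto\int_0^\infty dQ^2\,Q^2\,\Pi_{LR}(Q^2),
\end{gather}
where $\Pi_{LR}$ is the difference between the two-point functions of unbroken and broken currents \cite{Peskin,Preskill}. Witten's inequality \cite{Witten} states that $Q^2\Pi_{LR}(Q^2)\geq0$ for all Euclidean momenta in a vector-like theory with a positive measure. Its application to real representations is spelled out in Appendix A of \cite{GS}. It holds here because $C$ is a constant of the theory with $g_K=0$, which is vector-like, with a positive measure at $\theta=0$. The Goldstone pole makes the integrand strictly positive as $Q\to0$. Hence
\begin{gather}
C>0 .
\end{gather}

Now we simplify the gauge term. For symmetric $X$, the completeness relation for the Pauli matrices gives $\sum_a\frac{\sigma^a}{2}X\frac{\sigma^{aT}}{2}=\frac14X$. So
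\begin{gather}
\sum_a\|T^a\Sigma+\Sigma T^{aT}\|^2=3+2\sum_a\Tr(T^a\Sigma T^{aT}\Sigma^\dagger)=3+\tfrac12\|X\|^2 .
\end{gather}
Dropping the constant, we are left with
\begin{gather}\label{eq:V}
V=\kappa\left(\|X\|^2-2\re\Tr\mu Z\right),\qquad \kappa\equiv\tfrac12Cg_K^2,\qquad \mu\equiv\frac{\rho}{\kappa}\,\mathrm{diag}(m_j).
\end{gather}
Each $\mu_j$ is a ratio of two small quantities, so we may hold it at any positive value as $\delta\to0$.

The two terms in (\ref{eq:V}) pull in opposite directions. A $\chi\chi$ condensate has to be a triplet of $SU(2)_K$, which is a repulsive channel, so each component of $\chi$ prefers to pair with a $\psi$. The masses prefer each $\psi$ to pair with itself. In the minimal model, we shall find that one component of $\chi$ mixes with the light flavour $\psi_1$. The other must choose a direction among the five degenerate flavours, and that choice breaks $SO(5)$ to $SO(4)$.

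\section{The vacuum}

\subsection{The global minimum}

Let $\mu_2<1$, and define angles $\alpha_a\in(0,\pi/2)$, for $a=1,2$, by
\begin{gather}
\cos\alpha_a=\mu_a,\qquad t_a\equiv\sin\alpha_a .
\end{gather}
In the reordered basis $(\chi_1,\psi_1;\chi_2,\psi_2;\psi_3,\dots,\psi_p)$, put
\begin{gather}\label{eq:S0}
\Sigma_0=\begin{pmatrix}\mu_1&it_1\\it_1&\mu_1\end{pmatrix}\oplus\begin{pmatrix}\mu_2&it_2\\it_2&\mu_2\end{pmatrix}\oplus 1_{p-2}.
\end{gather}
The claim is that \emph{the global minima of (\ref{eq:V}) are precisely the images of $\Sigma_0$ under $SU(2)_K$ and the flavour group}.

To prove it, we write $V$ as a constant plus non-negative terms. Unitarity of $\Sigma$ gives
\begin{gather}\label{eq:unit}
Y^\dagger Y+Z^\dagger Z=1,\qquad \|X\|^2+\|Y\|^2=2,\qquad XY^*+YZ^*=0 .
\end{gather}
Since $Y$ has rank at most two, the first relation shows that the Takagi form of $Z$ is
\begin{gather}
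Z=\sum_{k=1}^p s_ku_ku_k^T,\qquad 0\leq s_1\leq s_2\leq s_3=\dots=s_p=1 .
\end{gather}
The first two relations then give $\|X\|^2=s_1^2+s_2^2$.

For the mass term, define $\nu_k\equiv u_k^\dagger\mu u_k$. We have
\begin{gather}
\re u_k^T\mu u_k=\nu_k-2(\im u_k)^T\mu\,(\im u_k),\qquad \sum_ks_k\nu_k=\Tr\mu-\sum_{a=1}^2(1-s_a)\nu_a .
\end{gather}
Substituting these in (\ref{eq:V}) and completing the squares in $s_1$ and $s_2$ yields the identity
\begin{align}\label{eq:sos}
\frac V\kappa=v_0&+\sum_{a=1}^2(s_a-\mu_a)^2+4\sum_{k=1}^ps_k(\im u_k)^T\mu\,(\im u_k)\nonumber\\
&+2(s_2-s_1)(\nu_1-\mu_1)+2(1-s_2)(\nu_1+\nu_2-\mu_1-\mu_2),
\end{align}
where $v_0=-2\Tr\mu+\sum_{a=1}^2(2\mu_a-\mu_a^2)$.

Every term after $v_0$ is non-negative. This is clear for all but the last, since $\mu$ is positive and $\mu_1$ is its least eigenvalue. For the last, let $c_j\equiv|(u_1)_j|^2+|(u_2)_j|^2$. Orthonormality implies $0\leq c_j\leq1$ and $\sum_jc_j=2$, so
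\begin{gather}
\nu_1+\nu_2-\mu_1-\mu_2=(\mu_2-\mu_1)(1-c_1)+\sum_{j\geq3}(\mu_j-\mu_2)c_j\geq0 .
\end{gather}
Thus $V\geq\kappa v_0$. Direct substitution shows that $\Sigma_0$ attains the bound.

At any other minimum, each of the non-negative terms must also vanish. The first forces $s_a=\mu_a$. All the $s_k$ are then positive, so the second forces every $u_k$ to be real. As $s_2<1$, the last forces $\nu_1+\nu_2=\mu_1+\mu_2$. There are now two cases.
\begin{itemize}
\item If $\mu_1<\mu_2$, the remaining term forces $\nu_1=\mu_1$, so $u_1$ is the first basis vector, up to a sign. Then $u_2$ is orthogonal to it and has $\nu_2=\mu_2$, so $u_2$ lies in the $\mu_2$ eigenspace.
\item If $\mu_1=\mu_2$, then $\nu_1+\nu_2=2\mu_1$ puts both vectors in the lowest eigenspace.
\end{itemize}
In either case $u_1$ and $u_2$ are real orthonormal vectors with $\mu u_a=\mu_au_a$. The first and third relations in (\ref{eq:unit}) now fix the other blocks in terms of a matrix $W\in U(2)$:
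\begin{gather}\label{eq:orbit}
Z=1-\sum_{a=1}^2(1-\mu_a)u_au_a^T,\qquad Y=iW\begin{pmatrix}t_1u_1^T\\t_2u_2^T\end{pmatrix},\qquad X=W\begin{pmatrix}\mu_1&0\\0&\mu_2\end{pmatrix}W^T .
\end{gather}
The condition $\det\Sigma=1$ reads $(\det W)^2=1$. If $\det W=-1$, we may reverse the signs of $u_2$ and of the second column of $W$ without changing $\Sigma$. So we can take $W\in SU(2)_K$. Finally, the flavour group acts transitively on the allowed pairs $(u_1,u_2)$. This proves the claim.\footnote{The identity (\ref{eq:sos}) also holds for $\mu_2\geq1$, where it gives $s_a=\min(\mu_a,1)$. Then $s_2=1$, no direction $u_2$ is singled out, and no continuous flavour symmetry is broken. The critical mass is therefore $m_2=\kappa/\rho$.}

\subsection{The vacuum manifold}

Since $Y$ has rank two, $SU(2)_K$ is completely Higgsed. The physical vacua are the minima modulo gauge transformations. They are labelled by the gauge-invariant order parameter
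\begin{gather}\label{eq:omega}
\omega_{jk}\equiv\epsilon^{ab}Y_{aj}Y_{bk}=-t_1t_2\,(u_1u_2^T-u_2u_1^T)_{jk}.
\end{gather}
To see this, note that two minima with the same $\omega$ have pairs $(u_1,u_2)$ related by a rotation. If $\mu_1<\mu_2$, that rotation is $\pm1$. If $\mu_1=\mu_2$, it is any element of $SO(2)$. In both cases it can be absorbed in $W$ in (\ref{eq:orbit}).

Let $n$ be the multiplicity of the mass $m_2$. For $m_1<m_2$, we may fix the sign of $u_1$, and the vacua are labelled by the unit vector $\phi\equiv u_2\in\mathbb R^n$. For $m_1=m_2$, with $n\geq3$, they are labelled by an oriented plane in $\mathbb R^n$. The vacuum manifolds are therefore
\begin{gather}\label{eq:cosets}
\frac{SO(n)}{SO(n-1)}\quad(m_1<m_2),\qquad\qquad\frac{SO(n)}{SO(2)\times SO(n-2)}\quad(m_1=m_2).
\end{gather}
The symmetries of any heavier flavours are unbroken.

The minimal model is the first case, with $n=5$. Its vacuum manifold is $S^4$, and $SO(5)$ is broken to $SO(4)$. In fact the whole $O(4)$ that fixes $\phi$ is unbroken. This includes the left-right parity used to protect the $Zb\bar b$ coupling \cite{ACDP}.

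The decay constant follows from (\ref{eq:orbit}). When only $\phi$ varies,
\begin{gather}\label{eq:metric}
\|d\Sigma\|^2=\|dZ\|^2+2\|dY\|^2=\left[2(1-\mu_2)^2+2t_2^2\right]|d\phi|^2=4(1-\mu_2)|d\phi|^2 .
\end{gather}
The unbroken symmetry forbids mixing with the $SU(2)_K$ bosons. The low-energy lagrangian is thus $\frac12F^2\,\partial_\mu\phi\cdot\partial^\mu\phi$, with
\begin{gather}\label{eq:F}
F^2=2f^2(1-\mu_2).
\end{gather}

\subsection{The spectrum}\label{sec:spec}

We must still check that no other state is accidentally massless at this order, since such a state could let higher orders change the vacuum.

Write $\Sigma=\xi e^{i\Pi}\xi$, where $\Pi$ is real, symmetric and traceless, and $\xi$ is (\ref{eq:S0}) with both angles halved. The kinetic term begins with $\frac{f^2}{4}\Tr\partial_\mu\Pi\,\partial^\mu\Pi$. Let $P$ project onto $\chi$, and extend $\mu$ by zeros in the $\chi$ directions. Define real matrices $R$, $S$ and $E$ by
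\begin{gather}
R+iS=\xi P\xi^\dagger,\qquad E=\re(\xi\mu\xi).
\end{gather}
Then $\|X\|^2=\Tr[(R-iS)e^{i\Pi}(R+iS)e^{-i\Pi}]$, and the part of $V/\kappa$ that is quadratic in $\Pi$ is
\begin{gather}\label{eq:hess}
V_2=\tfrac12\|[\Pi,S]\|^2-\tfrac12\|[\Pi,R]\|^2+\Tr E\Pi^2 .
\end{gather}
All three matrices are block diagonal. With $J\equiv-i\sigma^2$, the $(\chi_a,\psi_a)$ blocks are
\begin{gather}
R_a=\tfrac12(1+\mu_a\sigma^3),\qquad S_a=\tfrac12t_aJ,\qquad E_a=\tfrac12\mu_a(\mu_a-\sigma^3).
\end{gather}
On the flavours $r\geq3$, we have $R=S=0$ and $E=\mathrm{diag}(\mu_r)$. Different blocks of $\Pi$ therefore do not mix in $V_2$, and we can treat them in turn.

The block with indices $r,r'\geq3$ contributes
\begin{gather}\label{eq:b1}
\sum_{r,r'}\mu_r\Pi_{rr'}^2 .
\end{gather}
The entries $\Pi_{\chi_ar}$ (upper signs) and $\Pi_{\psi_ar}$ (lower signs) have squares with coefficients
\begin{gather}\label{eq:b2}
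\tfrac14t_a^2-\tfrac14(1\pm\mu_a)^2+\tfrac12\mu_a(\mu_a\mp1)+\mu_r=\mu_r\mp\mu_a .
\end{gather}
A diagonal block, $w_a+x_a\sigma^1+z_a\sigma^3$, contributes
\begin{gather}\label{eq:b3}
t_a^2(x_a^2+z_a^2)-\mu_a^2x_a^2+\mu_a^2(w_a^2+x_a^2+z_a^2)-2\mu_aw_az_a=t_a^2x_a^2+(z_a-\mu_aw_a)^2 .
\end{gather}
The block $\Gamma=b_0+b_1\sigma^1+b_2J+b_3\sigma^3$ joining $a=1$ to $a=2$ contributes
\begin{align}\label{eq:b4}
&\|\Gamma S_2-S_1\Gamma\|^2-\|\Gamma R_2-R_1\Gamma\|^2+\Tr(\Gamma^TE_1\Gamma+\Gamma E_2\Gamma^T)\nonumber\\
&\quad=(1+\mu_1\mu_2-t_1t_2)b_0^2+(1+\mu_1\mu_2+t_1t_2)b_3^2-2(\mu_1+\mu_2)b_0b_3\nonumber\\
&\qquad+(1-\mu_1\mu_2+t_1t_2)b_1^2+(1-\mu_1\mu_2-t_1t_2)b_2^2+2(\mu_1-\mu_2)b_1b_2\nonumber\\
&\quad=2(b_0\cos\alpha_+-b_3\cos\alpha_-)^2+2(b_1\sin\alpha_+-b_2\sin\alpha_-)^2,
\end{align}
where $\alpha_\pm\equiv\frac12(\alpha_1\pm\alpha_2)$.

Now we count zero modes. There are two in (\ref{eq:b4}). In (\ref{eq:b1}) and (\ref{eq:b3}), a zero mode needs $\Pi_{rr'}=x_a=0$ and $z_a=\mu_aw_a$. Tracelessness then imposes $w_1+w_2=0$, which leaves just one. These three modes are eaten by the $SU(2)_K$ bosons.

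The only other zero modes come from (\ref{eq:b2}), one for each pair $(a,r)$ with $\mu_r=\mu_a$. There are $n-1$ of them if $m_1<m_2$, and $2(n-2)$ if $m_1=m_2$. These are the dimensions of the cosets (\ref{eq:cosets}). \emph{Every flat direction is thus generated by an exact symmetry.}

To obtain a squared mass, we multiply the corresponding eigenvalue of $2V_2/\|\Pi\|^2$ by
\begin{gather}
M^2\equiv2\kappa/f^2=Cg_K^2/f^2 .
\end{gather}
Table~\ref{tab:spec} accounts for all 35 components of $\Pi$ in the minimal model. The squared masses of the three vector bosons are $\frac12g_K^2f^2\|T^a\Sigma_0+\Sigma_0T^{aT}\|^2$, namely $\frac12g_K^2f^2$ times $1+\mu_1\mu_2$, $1-\mu_1\mu_2$ and $1+\frac12(\mu_1^2+\mu_2^2)$.

\begin{table}[ht]
\centering
\begin{tabular}{c c l}
\hline\hline
$SO(4)$ irrep & Copies & Mass$^2/M^2$\\
\hline
4 & 1 & $0$ (the Higgs doublet)\\
4 & 3 & $\mu_2-\mu_1,\quad\mu_2+\mu_1,\quad2\mu_2$\\
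9 & 1 & $2\mu_2$\\
1 & 4 & $1-\mu_1^2,\quad1-\mu_2^2,\quad1\pm\mu_1\mu_2$\\
1 & 3 & positive; mixtures of $w_a$, $z_a$ and $\sum_r\Pi_{rr}$\\
1 & 3 & eaten\\
\hline
\end{tabular}
\caption{Scalars of the minimal model at leading order.\label{tab:spec}}
\end{table}

\subsection{Higher orders}\label{sec:higher}

Fix the $\mu_j$, with $\mu_2<1$, and let $\delta$ be small. Loops and higher operators give corrections of relative size $\delta$, up to logarithms, and these respect the exact symmetries. They cannot change the pattern of symmetry breaking, for the following reasons.

First, the space of $\Sigma$s is compact. Outside any fixed neighbourhood of the orbit of $\Sigma_0$, the potential exceeds its minimum by a fixed positive multiple of $\kappa$. Corrections of order $\kappa\delta$ cannot move the vacuum there.

Second, in the expansion about $\Sigma_0$, tadpoles arise only for physical fields that are invariant under the unbroken group. By \S\ref{sec:spec}, all such fields are massive. The tadpoles can therefore be cancelled, order by order, by shifts of order $\delta$. These shifts preserve the unbroken group and leave $\omega$ and $F$ non-zero.

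Third, the massive states stay massive, since their squared masses change by $O(\delta M^2)$. The remaining states stay exactly massless, by Goldstone's theorem.

So (\ref{eq:cosets}) holds to all orders in chiral perturbation theory, for an open set of values of $g_K$ and of the distinct masses. This establishes results (i) and (ii).

Besides $SO(5)/SO(4)$, the list includes the twin Higgs coset $SO(8)/SO(7)$ \cite{BGRW}, for which $p=9$. It also includes the two-doublet coset $SO(6)/(SO(4)\times SO(2))$ \cite{Mrazek}, for which $p=6$ and all masses are equal. With $N=20$, both couplings are still asymptotically free, and any $p\leq16$ keeps the flavour ratio of \S\ref{sec:assume} at or below its QCD value.

\section{The Higgs potential}\label{sec:higgs}

Now we gauge the electroweak subgroup of $SO(4)$. The general potential at order $g^2$ and $g'^2$ given in \cite{Gripaios} (see also \cite{PW}) is
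\begin{align}\label{eq:AB}
V(h)&=2A\left(3g^2\cos^4\tfrac{h}{2F}+g'^2\sin^4\tfrac{h}{2F}\right)+2B\left(3g^2\sin^4\tfrac{h}{2F}+g'^2\cos^4\tfrac{h}{2F}\right)\nonumber\\
&=\mathrm{const}-\tfrac12(A+B)(3g^2+g'^2)\sin^2\tfrac hF+(A-B)(3g^2-g'^2)\cos\tfrac hF .
\end{align}
In our theory, the electroweak generators $\tau^i$, with couplings $g_i$, are simply further generators of $SU(p+2)$. They contribute a term like the first one in (\ref{eq:V0}), with the \emph{same} constant $C$. To first order in $g_i^2$, we evaluate this term on the vacuum manifold. There $\tau^i\Sigma+\Sigma\tau^{iT}$ is the variation of $\Sigma$ induced by a rotation of $\phi$, so (\ref{eq:metric}) gives
\begin{gather}\label{eq:VEW}
V(\phi)=4C(1-\mu_2)\sum_ig_i^2\,|\tau^i\phi|^2 .
\end{gather}

\subsection{The minimal model: $A=B$}

Put $\phi=(0,0,0,\sin\frac hF,\cos\frac hF)$. The first four components form a bidoublet, so each of the four electroweak generators has $|\tau^i\phi|^2=\frac14\sin^2\frac hF$. Hence
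\begin{gather}
V(h)=C(1-\mu_2)(3g^2+g'^2)\sin^2\tfrac hF,\qquad A=B=-C(1-\mu_2).
\end{gather}
The equality $A=B$ persists at higher orders in $\delta$, because it is enforced by the unbroken $O(4)$ \cite{Gripaios}. Using (\ref{eq:F}), the gauge contribution to the squared Higgs mass is
\begin{gather}
V''(0)=\frac{3g^2+g'^2}{g_K^2}\,M^2 .
\end{gather}
It is fixed by $g_K$ and the scalar masses in Table~\ref{tab:spec}, with no further unknown constant.

\subsection{A second model: $A=-B$}

To obtain the other invariant, we need a theory without the left-right parity. Take $p=9$ and $m_1<m_2=\dots=m_9$, with, say, $N=14$. Then $\phi$ lies on $S^7\subset\mathbb R^8$.

Regard $\phi$ as a pair of quaternions, $(\phi_1,\phi_2)$. Gauge the group $SU(2)_H$ that multiplies both on the right by a unit quaternion, with a coupling $g_H\ll g_K$. The result is again an anomaly-free gauge-fermion theory. Its gauge group is $Spin(N)\times SU(2)_K\times SU(2)_H$, and its fermions are
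\begin{gather}
(N,2,1)\oplus(N,1,1)\oplus4\times(N,1,2).
\end{gather}
The new coupling is not asymptotically free. The continuous global symmetry is now exactly $Sp(4)\simeq Spin(5)$, acting on $\phi$ from the left.

This $Sp(4)$ is transitive on $S^7$, so the new interaction cannot lift the degeneracy of the vacua. The stabilizer of $\phi=(0,1)$ in $Sp(4)\times SU(2)_H$ is $SU(2)_L\times SU(2)_R$. The seven flat directions transform under it as $(2,2)\oplus(1,3)$. None is a singlet, so the argument of \S\ref{sec:higher} applies to the corrections in $g_H$ too. The triplet is eaten, and the vacuum manifold is
\begin{gather}
S^7/SU(2)_H=S^4=Sp(4)/(Sp(2)\times Sp(2)).
\end{gather}
This is once more the minimal coset.

Since $\phi$ and $-\phi$ are gauge equivalent, a great circle of $S^4$ is described by $\phi=(\sin\frac{h}{2F},\cos\frac{h}{2F})$. This path is orthogonal to the $SU(2)_H$ orbits. Canonical normalization of $h$ in (\ref{eq:metric}) then gives $F^2=\frac12f^2(1-\mu_2)$.

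The weak isospin generators act on $\phi_1$, and hypercharge acts on $\phi_2$. Each acts as left multiplication by half an imaginary unit quaternion. So (\ref{eq:VEW}) becomes
\begin{align}
V(h)&=C(1-\mu_2)\left(3g^2\sin^2\tfrac{h}{2F}+g'^2\cos^2\tfrac{h}{2F}\right)\nonumber\\
&=\mathrm{const}-\tfrac12C(1-\mu_2)(3g^2-g'^2)\cos\tfrac hF .
\end{align}
Comparing with (\ref{eq:AB}), we find, at leading order in $\delta$ and $g_H^2/g_K^2$,
\begin{gather}
A=-B=-\tfrac14C(1-\mu_2),\qquad V''(0)=\frac{3g^2-g'^2}{g_K^2}\,M^2 .
\end{gather}
In this theory the familiar $\sin^2\frac hF$ term is absent at leading order. The potential comes entirely from the second invariant, and hypercharge lowers the Higgs mass rather than raising it. This establishes result (iii).

\section{What isn't explained}

The theories above account for the symmetry breaking and the gauge potential. They are not complete models of the weak scale, and several things remain open.
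\begin{enumerate}[(i)]
\item \emph{chiral symmetry breaking itself}\\
The pattern (\ref{eq:assume}) is assumed, and I have not proved it.
\item \emph{the top quark}\\
In both models, gauge loops leave the minimum at $h=0$ for the observed $g$ and $g'$. Electroweak symmetry breaking needs couplings to the top, which I have not constructed. Colour and the extra $U(1)$ needed for quark hypercharges are easy to add: six more flavours with a common mass above $m_2$ carry an unbroken $O(6)\supset SU(3)\times U(1)$, by \S5. Top partners require further fermions.
\item \emph{the origin of the masses}\\
The degeneracy (\ref{eq:masses}) is imposed, so $SO(5)$ is exact but not accidental. The masses must also lie below $\kappa/\rho$. Both conditions are stable under radiative corrections, but neither is explained.
\end{enumerate}

\section{Afterword}

Given ordinary chiral symmetry breaking, the coset $SO(5)/SO(4)$ arises in an asymptotically free theory of gauge fields and fermions, with no scalars, supersymmetry or four-fermion operators. The price is a set of three vector bosons and 28 scalars that are parametrically lighter than the other resonances. They are only singlets, bidoublets and one $(3,3)$ of the custodial group, and their masses are fixed by a few parameters. They would be the natural way to distinguish this theory from other completions of the minimal model.

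\end{document}
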